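\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stability and rigidity of plane Poiseuille flows]{Optimal uniform structural stability and rigidity of plane Poiseuille flows for all fluxes and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes system near Poiseuille flow in a periodic or infinite two dimensional strip. The linearized problem is shown to satisfy an $H^2$ estimate with an absolute constant, for every flux and every period. The nonlinear problem is then solved for forces whose $L^2$ norm is a fixed fraction of the flux, when the period is bounded below. Without any smallness assumption, we prove that a solution with uniformly bounded local Dirichlet integral is the Poiseuille flow if its stream function stays between the two wall values. For a fixed period and large flux, this condition can be replaced by a $C^{1,\alpha}$ bound by an arbitrary multiple of the flux.
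\end{abstract}

\maketitle

\section{Introduction and Main Results}

Leray's problem asks for a steady viscous flow through a channel with straight outlets which has a prescribed flux and approaches Poiseuille flows at infinity. In a straight channel with cross section $I=(-1,1)$, the equations are
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=F,\qquad \dv u=0,
\end{equation}
together with
\begin{equation}\label{BC}
u(x,\pm1)=0,\qquad \int_I u_1(x,y)\,dy=\Phi\ge0.
\end{equation}
For $F=0$ they are solved by the Poiseuille flow
\[
U=R\rho(y)e_1,\qquad \rho(y)=1-y^2,\qquad R=\tfrac34\Phi .
\]
Amick \cite{A} and Ladyzhenskaya and Solonnikov \cite{LS} solved Leray's problem for small flux. For arbitrary flux, \cite{LS} provides solutions with uniformly bounded local Dirichlet integral, but their far field is not known. This motivates the study of the stability and uniqueness of $U$ at large flux.

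Rabier \cite{R1,R2} inverted the linearization at $U$ for symmetric flows, and for general flows under a restriction on the flux. For flows of period $2\pi L$ with $L\le L_0$, Sha, Wang and Xie \cite{SWX1} proved a flux independent $H^{5/3}$ estimate and an $H^2$ estimate with constant $C(1+\Phi^{1/4})$. For large $\Phi$ they also obtained existence when $\|F\|_{L^2}\le\Phi^{1/32}$, and unforced uniqueness when $\|u_2\|_{H^1}\le\Phi^{1/60}$. In \cite{SWX2} they proved uniform stability for an arbitrary period, provided the flux exceeds a threshold depending on the period. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} developed an idea of McLeod \cite[Chapter 10]{HM} to prove invertibility and local uniqueness in the infinite strip for every flux, as well as global uniqueness in a symmetry class. Their $H^2$ constant and their admissible force depend on the flux. Most recently, Sha, Wang and Xie \cite{SWX3} showed that a bounded axisymmetric flow in a circular pipe with nonnegative axial velocity is the Hagen--Poiseuille flow.

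We treat all periods together. Let $\Omega=(\R/2\pi L\mathbb Z)\times I$ for $0<L<\infty$, and $\Omega=\R\times I$ for $L=\infty$. In the periodic case only $\nabla p$, not $p$, is required to be periodic. The perturbation $v=u-U$ satisfies
\begin{equation}\label{pBC}
\dv v=0,\qquad v(x,\pm1)=0,\qquad \int_I v_1\,dy=0,
\end{equation}
and the linearized equation is
\begin{equation}\label{lin}
-\Delta v+U\cdot\nabla v+v\cdot\nabla U+\nabla P=F .
\end{equation}
Put
\[
\|v\|_*=\|v\|_{H^2(\Omega)}+(1+\Phi)^{4/7}\|\rho^{1/7}\nabla v_2\|_{L^2(\Omega)} .
\]
A constant is called \emph{absolute} if it is independent of $\Phi$, $L$ and the data.

\begin{theorem}\label{thm1}
For every $\Phi\ge0$, $L\in(0,\infty]$ and $F\in L^2(\Omega)$, the problem \eqref{pBC}--\eqref{lin} has a unique solution $v\in H^2(\Omega)$, and
\[
\|v\|_*\le C\|F\|_{L^2(\Omega)}
\]
with an absolute constant $C$.
\end{theorem}

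\begin{remark}
Both parts of the estimate have the optimal power of $\Phi$. No positive power can be put in front of $\|v\|_{H^2}$, because a force independent of $x$ gives a solution independent of $\Phi$. The exponent $4/7$ is shown to be sharp in Section \ref{sec-sharp}.
\end{remark}

\begin{theorem}\label{thm2}
Let $\ell=\min\{1,L\}^{1/2}$ and $\Lambda=\ell^{-1}+\ell\Phi$. There are absolute constants $\varepsilon,C>0$ with the following property. For every $\Phi\ge0$ and $L\in(0,\infty]$, if $\|F\|_{L^2(\Omega)}\le\varepsilon\Lambda$, then \eqref{NS}--\eqref{BC} has a solution with
\[
\|u-U\|_*\le C\|F\|_{L^2(\Omega)} .
\]
It is the only solution with $\|u-U\|_*\le C\varepsilon\Lambda$.
\end{theorem}

\begin{remark}
For $L\ge1$, including the infinite strip, the hypothesis reads $\|F\|_{L^2}\le\varepsilon(1+\Phi)$. For every $L$ one has $\Lambda\ge\max\{1,2\Phi^{1/2}\}$.
\end{remark}

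The next theorem gives three uniqueness criteria. The first and the third involve no smallness.

\begin{theorem}\label{thm3}
Let $u$ solve \eqref{NS}--\eqref{BC} with $F=0$. Then $u\equiv U$ in each of the following cases.
\begin{enumerate}
\item[(a)] The solution is defined in $\R\times I$ and satisfies
\begin{equation}\label{uloc}
\sup_a\int_a^{a+1}\!\!\int_I|\nabla u|^2\,dy\,dx<\infty
\end{equation}
and
\begin{equation}\label{range}
0\le\int_{-1}^y u_1(x,s)\,ds\le\Phi\qquad\text{for all }(x,y).
\end{equation}
\item[(b)] $L\in(0,\infty]$, $u-U\in H^2(\Omega)$ and $\|\nabla u_2\|_{L^2(\Omega)}\le\varepsilon_1(1+\Phi)^{3/14}$, where $\varepsilon_1>0$ is an absolute constant.
\item[(c)] $L<\infty$, $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le M\Phi$ and $\Phi\ge\Phi_0(L,M,\alpha)$. Here $M>0$ and $\alpha\in(0,1)$ are arbitrary.
\end{enumerate}
\end{theorem}

Condition \eqref{uloc} holds for periodic solutions of any period. Condition \eqref{range} holds if $u_1\ge0$, but it also allows backflow and closed streamlines. Part (a) gives an exact criterion in Leray's problem.

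\begin{cor}\label{cor}
Let $u$ solve \eqref{NS}--\eqref{BC} in $(0,\infty)\times I$ with $F=0$ and $\Phi>0$, and let \eqref{uloc} hold with the supremum over $a>0$. Then $u\to U$ uniformly as $x\to\infty$ if and only if \eqref{range} holds for all large $x$.
\end{cor}

\begin{remark}
We do not prove that \eqref{range} can be dropped from (a), so unconditional uniqueness and Leray's problem remain open. We also do not claim that $\Lambda$ or the exponent $3/14$ is optimal.
\end{remark}

\begin{remark}
The following ideas come from earlier work. Dividing the stream function by the base profile, and the identity \eqref{McL}, go back to McLeod \cite{HM}; see also \cite{GGKRS} and the quotient estimates of Guo and Iyer \cite{GI}. We combine the boundary term of that identity with a vorticity estimate, which replaces the Airy function analysis of \cite{SWX1}. The multiplier in the proof of (a) is the planar counterpart of the one in \cite{SWX3}. We regularize it differently, and no sign of $u_1$ is needed. Identity \eqref{film} is of a type used for the thin film equation \cite{DGG}. The first two steps in the proof of (c) identify an inviscid limit. Such limits are classified much more generally by Gui, Xie and Xu \cite{GXX}; we give a direct argument for our case.
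\end{remark}

Section \ref{sec2} contains the a priori estimates for one Fourier mode. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. Two elementary lemmas are placed in the appendix.

\section{Stream function formulation and a priori estimates}\label{sec2}

\subsection{Stream function formulation}
For the nonlinear problem we need base profiles close to $\rho$, and it is useful to allow complex ones. Call $V\in H^2(I;\mathbb C)\cap H^1_0(I;\mathbb C)$ \emph{admissible} if $\|V''+2\|_{L^2(I)}\le\kappa$. The small absolute constant $\kappa\in(0,1)$ is fixed in Lemma \ref{lem2}. Consider
\begin{equation}\label{linV}
-\Delta v+RV\partial_xv+RV'v_2e_1+\nabla P=F
\end{equation}
together with \eqref{pBC}. Write $v=(\psi_y,-\psi_x)$ with $\psi=\int_{-1}^yv_1$, take the curl, and pass to the Fourier mode $e^{ikx}$. With $\lambda=kR$ this gives
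\begin{equation}\label{OS}
-(\omega''-k^2\omega)+i\lambda(V\omega-V''\psi)=F_1'-ikF_2,\qquad \omega=\psi''-k^2\psi,
\end{equation}
for $\psi\in H^3(I)\cap H^2_0(I)$. By complex conjugation we may assume $k\ge0$.

In this section $\|\cdot\|$ is the norm of $L^2(I)$, $\nabla=(ik,\partial_y)$, and $C$ is independent of $k,R,V$ and of small $\kappa$. The weak form of \eqref{OS} is
\begin{equation}\label{weak}
\int_I\nabla\omega\cdot\overline{\nabla\phi}+i\lambda\int_I(V\omega-V''\psi)\bar\phi=-\int_I(F_1\bar\phi'+ikF_2\bar\phi),\qquad\phi\in H^1_0(I).
\end{equation}

\subsection{A priori estimates for the stream function}
Let $V$ be admissible and let $\psi$ solve \eqref{OS}. Set
\[
\mu=1+k+\lambda^{1/3},\qquad X=\|\nabla\omega\|+\|F\|,\qquad e=\|F\|+\kappa X\le2X .
\]
Integration by parts gives $\|\nabla^2\psi\|=\|\omega\|$. Since $\psi'''=\omega'+k^2\psi'$ and $\psi''$ has mean zero, it follows from Poincar\'e's inequality that
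\begin{equation}\label{ell}
\|\nabla^3\psi\|+(1+k)\|\nabla^2\psi\|+(1+k)^2\|\nabla\psi\|\le CX .
\end{equation}
Define
\[
\sigma=\psi/\rho,\qquad q=\psi/V,\qquad N=\|\nabla q\|,\qquad Y=\|\rho\nabla q\| .
\]

\begin{lemma}\label{lem1}
If $\kappa$ is small, then $\sigma,q\in H^2(I)\cap H^1_0(I)$ and
\begin{gather}
\|\nabla^2\sigma\|+\mu\|\nabla\sigma\|+\mu N+\lambda^{2/3}Y+\lambda^{1/2}\|q\|_\infty\le CX,\label{quot}\\
|\omega(1)|^2+|\omega(-1)|^2\le CeX/\mu .\label{wall}
\end{gather}
\end{lemma}

\begin{proof}
{\em Step 1. The quotients.} By Lemma \ref{A1} and \eqref{ell}, $\|\nabla^2\sigma\|+(1+k)\|\nabla\sigma\|\le CX$. Also $\sigma(\pm1)=0$, because $\psi'(\pm1)=0$. The same lemma shows that $m=V/\rho$ satisfies $\|m-1\|_{H^1}\le C\kappa$. Hence
\begin{equation}\label{close}
|V-\rho|\le C\kappa\rho,\quad \Re V^2\ge\tfrac12\rho^2,\quad|\Im V^2|\le C\kappa\rho^2,\quad\|\nabla(q-\sigma)\|\le C\kappa\|\nabla\sigma\| .
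\end{equation}
In particular $N$ and $\|\nabla\sigma\|$ are comparable. We have
\[
q'=\frac{\sigma'}m-\frac\sigma\rho\,\frac{V'-\rho'm}{m^2},
\]
and $H^1(I)$ is an algebra. So Lemma \ref{A1} gives $\|q'\|_{H^1}+k\|q\|_{H^1}\le CX$. Lemma \ref{A2} now yields
\begin{equation}\label{int}
N^2\le CYX,\qquad \|q\|_\infty^2\le\|q'\|_{L^1}^2\le CNY .
\end{equation}

{\em Step 2. The imaginary part.} Since $V\omega-V''\psi=(V^2q')'-k^2V^2q$, the choice $\phi=q$ in \eqref{weak} gives
\begin{equation}\label{testq}
\Big|\int_I\nabla\omega\cdot\overline{\nabla q}-i\lambda\int_IV^2|\nabla q|^2\Big|\le\|F\|N .
\end{equation}
The imaginary part gives $\lambda Y^2\le CXN$. By \eqref{int}, $\lambda N^4\le CX^3N$. Thus $\lambda^{1/3}N\le CX$ and $\lambda^{2/3}Y\le CX$, and \eqref{quot} follows.

{\em Step 3. The real part.} By \eqref{testq}, \eqref{close} and Step 2,
\begin{equation}\label{re}
\Big|\Re\int_I\nabla\omega\cdot\overline{\nabla\sigma}\Big|\le\|F\|N+C\kappa\lambda Y^2+C\kappa XN\le CeX/\mu .
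\end{equation}
On the other hand,
\[
-\int_I\nabla\omega\cdot\overline{\nabla\sigma}=-\int_I\psi'''\bar\sigma'+2k^2\int_I\psi'\bar\sigma'+k^4\int_I\rho|\sigma|^2 .
\]
For smooth $\psi$, insert $\psi'=\rho\sigma'+\rho'\sigma$ and $\psi'''=\rho\sigma'''+3\rho'\sigma''-6\sigma'$ and integrate by parts. This gives
\begin{align*}
\Re\int_I\psi'\bar\sigma'&=\int_I\rho|\sigma'|^2+\|\sigma\|^2,\\
-\Re\int_I\psi'''\bar\sigma'&=\int_I\rho|\sigma''|^2+4\|\sigma'\|^2+2\sum_\pm|\sigma'(\pm1)|^2 .
\end{align*}
As $\omega(\pm1)=\mp4\sigma'(\pm1)$, we obtain
\begin{equation}\label{McL}
-\Re\int_I\nabla\omega\cdot\overline{\nabla\sigma}=\int_I\rho|\nabla^2\sigma|^2+4\|\sigma'\|^2+2k^2\|\sigma\|^2+\frac18\sum_\pm|\omega(\pm1)|^2 .
\end{equation}
By density this holds for all $\psi\in H^3\cap H^2_0$. Together with \eqref{re} it proves \eqref{wall}.
\end{proof}

The right side of \eqref{wall} contains $e$, which is what allows the vorticity estimate to close.

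\begin{lemma}\label{lem2}
If $\kappa$ is a sufficiently small absolute constant, then $X\le C\|F\|$ and
\begin{equation}\label{main}
\|\nabla^3\psi\|+\mu\|\nabla^2\psi\|+\lambda^{1/2}\|\rho^{1/2}\nabla^2\psi\|\le C\|F\| .
\end{equation}
\end{lemma}

\begin{proof}
From $\omega=\rho(\sigma''-k^2\sigma)+2\rho'\sigma'-2\sigma$ and \eqref{quot} we get, for $s>0$,
\begin{equation}\label{layer}
\|\omega\|_{L^2(\{\rho\le s\})}\le C(s+\mu^{-1})X .
\end{equation}
Lift the boundary values of $\omega$ by
\[
\beta=\omega(1)\big(1-\mu(1-y)\big)_++\omega(-1)\big(1-\mu(1+y)\big)_+ .
\]
This function is supported in $J=\{\rho\le2/\mu\}$, and \eqref{wall} gives
\[
\mu\|\beta\|+\|\nabla\beta\|\le C(eX)^{1/2}.
\]
On $J$ we have $|V|\le C/\mu$ and $|\psi|\le C\rho\|\sigma'\|\le CX/\mu^2$. Therefore \eqref{layer} and $\lambda\le\mu^3$ imply
\[
\lambda\Big|\int_I(V\omega-V''\psi)\bar\beta\Big|\le C\lambda\mu^{-2}X\|\beta\|\le CX^{3/2}e^{1/2}.
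\]
Taking $\phi=\omega-\beta$ in \eqref{weak}, we conclude that
\begin{equation}\label{testw}
\Big|\,\|\nabla\omega\|^2+i\lambda\int_I\big(V|\omega|^2-V''\psi\bar\omega\big)\Big|\le CX^{3/2}e^{1/2}.
\end{equation}

Let $Z=\lambda^{1/2}\|\rho^{1/2}\omega\|$. By \eqref{quot},
\[
\lambda\|\psi\omega\|\le C\lambda\|q\|_\infty\|\rho\omega\|\le CXZ .
\]
So the imaginary part of \eqref{testw} gives $Z^2\le CX^2+CXZ$, that is, $Z\le CX$. Next, the integral
\[
\int_I(\rho|\omega|^2+2\psi\bar\omega)=\int_I\rho|\omega|^2-2\|\nabla\psi\|^2
\]
is real. Hence only $V-\rho$ and $V''+2$ contribute to the real part of \eqref{testw}, and
\[
\|\nabla\omega\|^2\le CX^{3/2}e^{1/2}+C\kappa(Z^2+XZ)\le CX^{3/2}e^{1/2}.
\]
Since $\|F\|^2\le X^{3/2}e^{1/2}$ as well, we get $X\le Ce=C\|F\|+C\kappa X$. Fix $\kappa$ so that the last term is absorbed. Then $X\le C\|F\|$.

For $\lambda>0$, use \eqref{layer} with $s=\lambda^{-1/3}$, and the bound for $Z$ on $\{\rho>s\}$. This gives $\lambda^{1/3}\|\omega\|\le CX$. Finally, integration by parts shows that
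\[
\int_I\rho|\omega|^2=\int_I\rho|\nabla^2\psi|^2+2k^2\|\psi\|^2 .
\]
Together with \eqref{ell}, these facts prove \eqref{main}.
\end{proof}

\begin{lemma}\label{lem3}
One has $(1+R)^{4/7}\,k\,\|\rho^{1/7}\nabla\psi\|\le C\|F\|$.
\end{lemma}

\begin{proof}
By \eqref{ell} and Lemma \ref{lem2} we may assume $R\ge1$ and $k>0$. From $\psi=Vq$ we get $\|\nabla\psi\|\le C(Y+\|q\|)$. Lemma \ref{A2} gives $\|q\|\le C(1+k^{-1})Y$. With \eqref{quot} and \eqref{int} it follows that
\begin{equation}\label{vel}
\|\nabla\psi\|\le C\min\{(1+k^{-1})\lambda^{-2/3},\ \lambda^{-1/2}\}X .
\end{equation}
Now take $\phi=\rho^2q$ in \eqref{weak}, and put $Y_2=\|\rho^2\nabla q\|$. Since $\|\nabla\phi\|\le Y_2+4\|\rho q\|$, we obtain
\[
Y_2^2\le CY_2\|\rho q\|+C\lambda^{-1}X(Y_2+\|\rho q\|).
\]
Thus $Y_2\le C(\|\rho q\|+X/\lambda)$, and
\begin{equation}\label{wvel}
k\|\rho\nabla\psi\|\le Ck(Y_2+\|\rho q\|)\le C(\lambda^{-2/3}+R^{-1})X .
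\end{equation}

If $k\le1$, the geometric mean of the two bounds in \eqref{vel}, with weights $3/7$ and $4/7$, gives
\[
k\|\nabla\psi\|\le C(kR)^{-2/7}(k/R)^{2/7}X=CR^{-4/7}X .
\]
For $k\ge1$ we use $\|\rho^{1/7}g\|\le\|g\|^{6/7}\|\rho g\|^{1/7}$. If $1\le k\le R^{1/2}$, then $R^{-1}\le\lambda^{-2/3}$, so \eqref{vel} and \eqref{wvel} give
\[
k\|\rho^{1/7}\nabla\psi\|\le Ck^{6/7}\lambda^{-2/3}X=Ck^{4/21}R^{-2/3}X\le CR^{-4/7}X .
\]
If $k\ge R^{1/2}$, then $k\|\nabla\psi\|\le CR^{-1/2}X$ by \eqref{ell}, and $k\|\rho\nabla\psi\|\le CR^{-1}X$ by \eqref{wvel}. These again give $CR^{-4/7}X$. Since $X\le C\|F\|$, the lemma follows.
\end{proof}

\section{Existence and uniform estimates for the linearized problem}\label{sec3}

From now on $\|\cdot\|$ is the norm of $L^2(\Omega)$ unless stated otherwise. Let $\langle v\rangle$ be the average of $v$ in $x$, with $\langle v\rangle=0$ if $L=\infty$, and let $\Q v=v-\langle v\rangle$. Define
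\begin{gather*}
\N_1(v)=\|\rho^{1/7}\partial_xv\|,\qquad \N_2(v)=\sup_x\|\rho^{5/14}\partial_yv(x,\cdot)\|_{L^2(I)},\\
\tn v=\|v\|_{H^2(\Omega)}+(1+R)^{4/7}\N_1(v)+(1+R)^{3/7}\N_2(\Q v).
\end{gather*}
For divergence free fields $|\partial_xv|=|\nabla v_2|$, so $\|v\|_*\le C\tn v$.

\subsection{The solution operator}
Theorem \ref{thm1} is contained in the case $V=\rho$ of the next proposition.

\begin{pro}\label{pro}
Let $V$ be real and admissible. For $F\in L^2(\Omega)$, the problem \eqref{linV}, \eqref{pBC} has a unique solution $v=\T_VF\in H^2(\Omega)$, and
\begin{equation}\label{T}
\tn{\T_VF}\le C\|F\| .
\end{equation}
Its average $\langle\T_VF\rangle=\T_\rho\langle F\rangle$ does not depend on $V$. If $V_0,V_1$ are real and admissible with $\|V_j''+2\|_{L^2(I)}\le\kappa/2$, then
\begin{equation}\label{Lip}
\tn{\T_{V_1}F-\T_{V_0}F}\le C\|V_1''-V_0''\|_{L^2(I)}\|F\| .
\end{equation}
The constant $C$ is absolute.
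\end{pro}

\begin{proof}
{\em Step 1. Existence and uniqueness.} For fixed $k$ and any admissible $V$, the left side of \eqref{OS} is a compact perturbation of the isomorphism $-\partial_y^4:H^3\cap H^2_0\to H^{-1}$. It is injective by Lemma \ref{lem2}, hence invertible. Let $\psi_k$ be the solution for the $k$-th mode $F_k$ of $F$. By Plancherel's theorem and Lemmas \ref{lem2} and \ref{lem3}, the $\psi_k$ define a field $v\in H^2(\Omega)$ satisfying \eqref{pBC}, and the first two terms of $\tn v$ are at most $C\|F\|$. The curl of \eqref{linV} holds, which determines $\nabla P\in L^2(\Omega)$. Conversely, the modes of any $H^2$ solution solve \eqref{OS}, so $v$ is unique. For $k=0$ the equation does not involve $V$.

{\em Step 2. The bound for $\N_2$.} For $k\ne0$, \eqref{main} and H\"older's inequality give
\[
\|\rho^{5/14}(\psi_k'',k\psi_k')\|_{L^2(I)}\le Ca(|k|)\|F_k\|_{L^2(I)} .
\]
Here $a(k)=(kR)^{-5/14}\mu^{-2/7}$ if $R\ge1$, and $a(k)=(1+k)^{-1}$ if $R<1$. The function $a$ is decreasing. For $R\ge1$,
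\[
\int_0^\infty a^2\,dk\le\int_0^{\sqrt R}(kR)^{-19/21}dk+\int_{\sqrt R}^\infty(kR)^{-5/7}k^{-4/7}dk\le CR^{-6/7}.
\]
In the periodic case, $\sum_{k\ne0}a(|k|)^2\le2L\int_0^\infty a^2$ and $\|F\|^2=2\pi L\sum_k\|F_k\|_{L^2(I)}^2$. Fourier inversion and the Cauchy--Schwarz inequality therefore give $\N_2(\Q v)\le C(1+R)^{-3/7}\|F\|$ for all $L\le\infty$. This proves \eqref{T}.

{\em Step 3. Dependence on $V$.} Let $d=\|V_1''-V_0''\|_{L^2(I)}>0$. The complex profile $V_0+z(V_1-V_0)$ is admissible whenever $\operatorname{dist}(z,[0,1])\le\kappa/(2d)$. The operator in \eqref{OS} is affine in $z$, so $\psi_k$ is a holomorphic function of $z$ with values in $H^3(I)$. By Cauchy's estimate, for $z\in[0,1]$ the derivative $\partial_z\psi_k$ satisfies the bounds of Lemmas \ref{lem2} and \ref{lem3} with the extra factor $2d/\kappa$. Integrating over $z\in[0,1]$ and summing over $k$ as before gives \eqref{Lip}.
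\end{proof}

\subsection{Sharpness of the exponent $4/7$}\label{sec-sharp}
We use the length scale $R^{1/7}$ known from Smith's theory of upstream influence \cite{S}. Let $R$ be large, $V=\rho$, $L=R^{1/7}$, $k=1/L$ and $\delta=k^2$, so that $\lambda=\delta^{-3}$. Let $q_1$ be the even solution of $(\rho^2q_1')'=\rho^2$ with $q_1(0)=0$. It satisfies $|q_1^{(j)}|\le C\rho^{-1-j}$ for $0\le j\le3$. Take a smooth $\zeta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
\[
q=\zeta(\rho/\delta)(1+\delta q_1),\qquad \psi=\rho q .
\]
Then $|\psi'''|\le C\delta\rho^{-3}$ and $\psi$ is supported in $\{\rho\ge\delta\}$, so $\|\psi\|_{H^3(I)}\le C\delta^{-3/2}$. The function
\[
h=\rho\omega+2\psi=(\rho^2q')'-\delta\rho^2q
\]
is $O(\delta^2)$ where $\rho\ge2\delta$, and $O(1)$ elsewhere. Hence $\|\int_0^yh\|_{L^2(I)}\le C\delta^{3/2}$. Thus $\psi$ solves \eqref{OS} with
\[
F_2=0,\qquad F_1=-\omega'+\int_0^y(k^2\omega+i\lambda h),\qquad\|F_1\|_{L^2(I)}\le C\delta^{-3/2}=CR^{3/7}.
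\]
On the other hand $k\|\rho^{1/7}\psi'\|_{L^2(I)}\ge cR^{-1/7}$. The corresponding real solution satisfies $\|\rho^{1/7}\nabla v_2\|\ge cR^{-4/7}\|F\|$.

\section{The nonlinear problem}\label{sec4}

The weights in $\N_1$ and $\N_2$ are chosen for the following product estimate.

\begin{lemma}\label{prod}
If $v,w\in H^2(\Omega)$ and $v$ satisfies \eqref{pBC}, then $|v_1|\le C\rho^{1/7}\N_2(v)$ and
\begin{equation}\label{bil}
\|v\cdot\nabla w\|\le C\big(\N_2(v)\N_1(w)+\N_1(v)\N_2(w)\big).
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\partial_yv_1$ and $\partial_yv_2=-\partial_xv_1$ from the nearest wall. The Cauchy--Schwarz inequality gives
\[
|v_1|\le C\rho^{1/7}\N_2(v),\qquad|v_2(x,y)|\le C\rho^{5/14}\|\rho^{1/7}\partial_xv(x,\cdot)\|_{L^2(I)} .
\]
Insert these bounds in $v_1\partial_xw+v_2\partial_yw$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to find absolute constants $c,c',C$ such that, for $\|F\|\le c\Lambda$, there is a solution with $\|v\|_*\le C\|F\|$ and there is at most one with $\|v\|_*\le c'\Lambda$.

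{\em Step 1. The case $\ell^2R<1$.} Here $\Lambda\le3/\ell$. The Poincar\'e and Sobolev inequalities in $x$ give $\N_1(v)\le\ell^2\|v\|_{H^2}$ and $\N_2(v)\le C\ell^{-1}\|v\|_{H^2}$. By \eqref{bil}, $\|v\cdot\nabla w\|\le C\ell\|v\|_*\|w\|_*$. By Theorem \ref{thm1}, the map $v\mapsto\T_\rho(F-v\cdot\nabla v)$ is therefore a contraction of the ball $\|v\|_*\le c'\Lambda$ when $c'$ and $c/c'$ are small. Its fixed point satisfies $\|v\|_*\le C\|F\|$.

{\em Step 2. Existence when $\ell^2R\ge1$.} Now $R\ge1$ and $\Lambda\le3\ell R$. We move the mean flow into the base profile. Since $\langle v_2\rangle=0$, the field $u=U+v$ solves \eqref{NS} exactly when $v$ solves \eqref{linV} with
\begin{equation}\label{VG}
V=\rho+R^{-1}\langle v_1\rangle\quad\text{and force}\quad G=F-\Q v\cdot\nabla\Q v .
\end{equation}
Note that
\begin{equation}\label{mean}
\|\langle v_1\rangle''\|_{L^2(I)}\le C\ell^{-1}\|v\|_{H^2(\Omega)} .
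\end{equation}
Let $\mathcal B=\{G\in L^2(\Omega):\|G\|\le c_0\ell R\}$. For $G\in\mathcal B$ define
\[
V[G]=\rho+R^{-1}(\T_\rho\langle G\rangle)_1,\qquad v[G]=\T_{V[G]}G .
\]
By \eqref{T} and \eqref{mean}, $\|V[G]''+2\|_{L^2(I)}\le\kappa/2$ if $c_0$ is small. Likewise, for $G,H\in\mathcal B$,
\[
\|V[G]''-V[H]''\|_{L^2(I)}\le C(\ell R)^{-1}\|G-H\| .
\]
Proposition \ref{pro} gives $\tn{v[G]}\le C\|G\|$ and $\tn{v[G]-v[H]}\le C\|G-H\|$. Moreover, \eqref{bil} implies
\[
\|\Q v\cdot\nabla\Q w\|\le CR^{-1}\tn v\,\tn w .
\]
Consequently, for small $c_0$, the map
\[
\mathcal M(G)=F-\Q v[G]\cdot\nabla\Q v[G]
\]
has Lipschitz constant at most $Cc_0\le1/2$ on $\mathcal B$, and $\mathcal M(0)=F$. If $\|F\|\le c_0\ell R/2$, it has a unique fixed point $G\in\mathcal B$, and $\|G\|\le2\|F\|$. Since $\langle v[G]\rangle=\T_\rho\langle G\rangle$, the field $v[G]$ satisfies \eqref{VG}. It is the required solution.

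{\em Step 3. Uniqueness when $\ell^2R\ge1$.} Let $v$ be any solution with $\|v\|_*\le c'\Lambda$, and define $V$ and $G$ by \eqref{VG}. For small $c'$, \eqref{mean} shows that $V$ is admissible. Hence $v=\T_VG$ and $V=V[G]$. Since $\N_1(v)\le Cc'R^{3/7}$, the estimates \eqref{bil} and \eqref{T} give
\[
\|G\|\le\|F\|+C\N_1(v)\N_2(\Q v)\le\|F\|+Cc'\|G\| .
\]
For small $c'$ we get $\|G\|\le2\|F\|$. Thus $G$ belongs to $\mathcal B$ and is the fixed point found in Step 2.
\end{proof}

\section{Uniqueness of the solutions without external force}\label{sec5}

We use the following standard consequence of the local Stokes estimates (see \cite{G}). An unforced solution satisfying \eqref{uloc} is smooth up to the walls, and it is bounded together with each of its derivatives. In a half strip the same holds away from the inlet.

For $\Phi>0$ we use the normalized stream function of the full flow,
\[
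\psi=R^{-1}\int_{-1}^yu_1\,ds-\tfrac23,\qquad\omega=\Delta\psi .
\]
It satisfies
\begin{equation}\label{vort}
u=R(\psi_y,-\psi_x),\qquad\Delta\omega=u\cdot\nabla\omega,\qquad\psi(x,\pm1)=\pm\tfrac23,\qquad\nabla\psi(x,\pm1)=0 .
\end{equation}
The Poiseuille flow corresponds to $\Psi(y)=y-y^3/3$, an increasing homeomorphism of $[-1,1]$ onto $[-\frac23,\frac23]$. Condition \eqref{range} says that $|\psi|\le\frac23$.

\subsection{Proof of Theorem \ref{thm3}(a)}
If $\Phi=0$, then \eqref{range} gives $u=0$. Let $\Phi>0$. In this subsection constants may depend on $u$, and integrals without a stated domain are over $S=\R\times I$. Put
\[
\eta=\Psi^{-1}(\psi),\qquad\xi=\eta-y .
\]
We must show that $\xi=0$.

{\em Step 1. Regularization.} For $\frac12<t<1$, the function $\eta_t=\Psi^{-1}(t\psi)$ is smooth on $\overline S$. With $f=1-\eta_t^2>0$,
\begin{equation}\label{chain}
t\nabla\psi=f\nabla\eta_t,\qquad tD^2\psi=fD^2\eta_t-2\eta_t\nabla\eta_t\otimes\nabla\eta_t .
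\end{equation}
In particular $\nabla\eta_t=0$ on the walls.

Extend $\psi$ by its wall values outside $S$. The functions $\frac23\pm\psi$ are then nonnegative on $\R^2$ and have Lipschitz gradients. By Taylor's formula, any such function $g$ satisfies $|\nabla g|^2\le Cg$. Therefore
\[
|\nabla\psi|^2\le C\big(\tfrac23-t|\psi|\big)=\tfrac C3(1-|\eta_t|)^2(2+|\eta_t|)\le Cf^2 .
\]
So $|\nabla\eta_t|\le C$ uniformly in $t$. As $t\to1$, $\eta_t\to\eta$ uniformly, and $\eta$ is Lipschitz. Moreover $\nabla\eta_t\to\nabla\eta$ almost everywhere. This is clear where $|\psi|<\frac23$, and both gradients vanish almost everywhere on $\{|\psi|=\frac23\}$.

{\em Step 2. A pointwise identity.} Write $n=\nabla\eta_t$. Direct differentiation gives
\begin{align*}
\dv(-2\eta_t|n|^2n)&=-2|n|^4-4\eta_t\,n\cdot D^2\eta_t\,n-2\eta_t|n|^2\Delta\eta_t,\\
\dv\big(f(\Delta\eta_t\,n-D^2\eta_t\,n)\big)&=-2\eta_t\big(|n|^2\Delta\eta_t-n\cdot D^2\eta_t\,n\big)+f\big((\Delta\eta_t)^2-|D^2\eta_t|^2\big).
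\end{align*}
Add $\frac13$ of the first identity to $\frac23$ of the second. By \eqref{chain}, $t\omega=f\Delta\eta_t-2\eta_t|n|^2$ and $f(\Delta\eta_t\,n-D^2\eta_t\,n)=t(\omega n-D^2\psi\,n)$. We obtain
\begin{equation}\label{film}
t\omega\Delta\eta_t=\mathcal D_t+\tfrac23|\nabla\eta_t|^4+\dv K,
\end{equation}
where
\[
\mathcal D_t=f\big(\tfrac13(\Delta\eta_t)^2+\tfrac23|D^2\eta_t|^2\big)\ge0,\qquad K=-\tfrac23\eta_t|n|^2n+\tfrac23t(\omega n-D^2\psi\,n).
\]
The field $K$ vanishes on the walls.

{\em Step 3. Testing the vorticity equation.} Since $|\psi|\le\frac23$, we may write
\[
\mp\omega(x,\pm1)=\mp\psi_{yy}(x,\pm1)=2r_\pm(x)^2\qquad\text{with }r_\pm\ge0 .
\]
Let $0\le\chi\in C_c^\infty(\R)$ depend only on $x$, and let $\xi_t=\eta_t-y$. With $\nu$ the outer normal, Green's formula gives
\[
\int\chi\xi_t\Delta\omega=\int\omega\big(\chi\Delta\eta_t+2\chi'\partial_x\xi_t+\chi''\xi_t\big)+\int_{\partial S}\chi\xi_t\partial_\nu\omega-2\sum_\pm\int_\R\chi r_\pm^2\,dx .
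\]
For the convection term, note that $u\cdot\nabla\xi_t=-u_2=R\psi_x$ and
\begin{equation}\label{mom}
\omega\psi_x=\tfrac12\partial_x(\psi_x^2-\psi_y^2)+\partial_y(\psi_x\psi_y).
\end{equation}
Since $\int\chi'\rho^2=0$, it follows that
\[
\int\chi\xi_t\,u\cdot\nabla\omega=-R\int\chi'\omega\psi_y\xi_t+\frac R2\int\chi'(\psi_x^2-\psi_y^2+\rho^2).
\]
Combining these formulas with \eqref{vort} and \eqref{film}, we find
\begin{equation}\label{id}
\frac1t\int\chi\big(\mathcal D_t+\tfrac23|\nabla\eta_t|^4\big)-2\sum_\pm\int_\R\chi r_\pm^2\,dx=\mathcal E_t,
\end{equation}
where
\[
\mathcal E_t=\int\chi'\Big(\frac{K_1}t-2\omega\partial_x\xi_t-R\omega\psi_y\xi_t+\frac R2(\psi_x^2-\psi_y^2+\rho^2)\Big)-\int\chi''\omega\xi_t-\int_{\partial S}\chi\xi_t\partial_\nu\omega .
\]

Let $t\to1$. The boundary integral tends to zero, because $\xi=0$ on $\partial S$. By Step 1, $K_1$ converges boundedly almost everywhere to
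\[
-\tfrac23\eta|\nabla\eta|^2\xi_x+\tfrac23(\psi_{yy}\xi_x-\psi_{xy}\xi_y)-\tfrac23\psi_{xy},
\]
and $\int_I\psi_{xy}\,dy=0$. Furthermore, $\psi_x=(1-\eta^2)\xi_x$ and $\psi_y-\rho=(1-\eta^2)\xi_y-(\eta+y)\xi$. Hence the limit of $\mathcal E_t$ exists, and
\begin{equation}\label{err}
\Big|\lim_{t\to1}\mathcal E_t\Big|\le C\int(|\chi'|+|\chi''|)(|\xi|+|\nabla\xi|)
\end{equation}
with $C$ independent of $\chi$.

{\em Step 4. Concentration at the walls.} We claim that
\begin{equation}\label{conc}
\liminf_{t\to1}\int\chi\mathcal D_t\ge\frac43\sum_\pm\int_\R\chi r_\pm^3\,dx .
\end{equation}
Consider the lower wall, and write $r=r_-$. Put $\delta^2=\frac23(1-t)$, $y=-1+\delta z$ and $s_\delta(x,z)=(1+\eta_t)/\delta$. The equation $\Psi(\eta_t)=t\psi$ becomes
\[
s_\delta^2\Big(1-\frac{\delta s_\delta}3\Big)=1+t\delta^{-2}\Big(\psi(x,-1+\delta z)+\frac23\Big),\qquad0<\delta s_\delta<2 .
\]
The right side is at least $1$. By Taylor's formula it converges to $1+r^2z^2$ in $C^2_{\rm loc}(\R\times[0,\infty))$, where $r^2$ is a smooth function of $x$. By the implicit function theorem, $s_\delta\to s=(1+r^2z^2)^{1/2}$ in the same sense. Locally in $(x,z)$ we thus have
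\[
\partial_y^2\eta_t=\delta^{-1}\partial_z^2s_\delta,\quad\partial_x\partial_y\eta_t=O(1),\quad\partial_x^2\eta_t=O(\delta),\quad f=\delta s_\delta(2-\delta s_\delta).
\]
So $\delta\mathcal D_t\to2ss_{zz}^2=2r^4s^{-5}$ locally uniformly, and $\int_0^\infty2r^4s^{-5}\,dz=\frac43r^3$. The upper wall is treated in the same way. Since $\mathcal D_t\ge0$, we may restrict the integral to the two layers $0\le z\le z_0$. Letting $t\to1$ and then $z_0\to\infty$ proves \eqref{conc}.

{\em Step 5. Conclusion.} For $r\ge0$,
\[
\tfrac43r^3-2r^2+\tfrac23=\tfrac23(r-1)^2(2r+1)\ge0 .
\]
Therefore \eqref{id} and \eqref{conc} give
\[
\frac23\int\chi(|\nabla\eta|^4-1)\le\lim_{t\to1}\mathcal E_t .
\]
Now $|\nabla\eta|^4-1\ge2(|\nabla\eta|^2-1)=2|\nabla\xi|^2+4\xi_y$, and $\int_I\xi_y\,dy=0$. By \eqref{err},
\[
\int\chi|\nabla\xi|^2\le C\int(|\chi'|+|\chi''|)(|\xi|+|\nabla\xi|).
\]
Take $\chi=\chi_0(x/T)^4$, where $T\ge1$ and $\chi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $|\chi'|+|\chi''|\le CT^{-1}\chi^{1/2}$. The Cauchy--Schwarz inequality and Poincar\'e's inequality in $y$ give $\int\chi|\nabla\xi|^2\le C/T$. Letting $T\to\infty$ yields $\xi=0$, that is, $u=U$. \qed

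\medskip
For later use, note that $|u_1-R\rho|\le\rho\|\partial_y(u_1-R\rho)\|_{L^\infty(I)}$ on each cross section. Hence
\begin{equation}\label{pos}
\|\partial_y(u_1-R\rho)(x,\cdot)\|_{L^\infty(I)}\le R\quad\Longrightarrow\quad u_1(x,\cdot)\ge0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
The translates $u(\cdot+a,\cdot)$ are precompact in $C^\infty_{\rm loc}$ up to the walls as $a\to\infty$. If \eqref{range} holds for large $x$, every limit satisfies the hypotheses of Theorem \ref{thm3}(a) and equals $U$. Conversely, uniform convergence to $U$ implies convergence in $C^1$, and then \eqref{pos} gives \eqref{range} for large $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(b)}
Let $v=u-U$ and $E=\|\nabla v_2\|=\|\partial_xv\|$. Then $\Q v=\T_\rho G$, where
\[
G=-\langle v_1\rangle\partial_xv-\langle v_1\rangle'v_2e_1-\Q(\Q v\cdot\nabla\Q v).
\]
Suppose first that $L<\infty$. Averaging the first momentum equation shows that $\langle v_1\rangle'$ differs from $g=\langle v_2\Q v_1\rangle$ by an affine function. By \eqref{pBC}, $\langle v_1\rangle'$ is orthogonal to $1$ and $y$. Hence $\|\langle v_1\rangle'\|_\infty\le C\|g\|_\infty$. Since $\langle v_2\rangle=0$, we have $\|v_2\|\le LE$, and for every $y$,
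\[
\langle v_2^2\rangle\le(\pi L)^{-1}\|v_2\|\,\|\partial_yv_2\|\le E^2 .
\]
By Lemma \ref{prod}, $\|g\|_\infty\le E\|\Q v_1\|_\infty\le CE\N_2(\Q v)$. Therefore
\[
\|\langle v_1\rangle\|_{W^{1,\infty}(I)}\le CE\N_2(\Q v),
\]
which is trivially true also for $L=\infty$. Using $\|v_2\|\le CE$, \eqref{bil} and \eqref{T}, we obtain
\[
\N_2(\Q v)\le C(1+R)^{-3/7}\|G\|\le C(1+R)^{-3/7}(E+E^2)\N_2(\Q v).
\]
For small $\varepsilon_1$ this forces $\Q v=0$, and then $\langle v\rangle=0$. \qed

\subsection{Proof of Theorem \ref{thm3}(c)}
Suppose the assertion fails. Then there are solutions with $R_j\to\infty$, none of them a Poiseuille flow, whose normalized stream functions $\psi_j$ are bounded in $C^{2,\alpha}(\overline\Omega)$. Along a subsequence, $\psi_j\to\psi$ in $C^2(\overline\Omega)$. Put $\omega_j=\Delta\psi_j$ and $\omega=\Delta\psi$.

{\em Step 1. The limit vorticity is constant on each wall.} Dividing the vorticity equation in \eqref{vort} by $R_j$ and passing to the limit gives
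\[
\dv\big(\omega(\psi_y,-\psi_x)\big)=0
\]
in distributions. Where $\psi_y\ne0$ we can use $(x,\psi)$ as local coordinates. In these coordinates the equation says that the continuous function $\omega$ is constant along level curves of $\psi$.

Suppose $\omega\ne0$ at a wall point. On the wall $\omega=\psi_{yy}$, so $\psi_{yy}$ has a fixed sign in a small rectangle adjacent to that point. Thus $\psi_y\ne0$ in the rectangle off the wall. The level curves with values close to the wall value are graphs over the whole base of the rectangle, and they converge uniformly to it. Hence $\omega$ is constant on the base. So the continuous function $\omega(\cdot,\pm1)$ is locally constant wherever it is nonzero, and is therefore constant. Write $a=\omega(\cdot,-1)$ and $b=\omega(\cdot,1)$.

{\em Step 2. The limit is Poiseuille flow.} The maximum principle for $\omega_j$ shows that $\omega$ lies between $a$ and $b$. If $a=b$, then $\omega$ is constant. Otherwise choose $a'$ near $a$ and $b'$ near $b$, both strictly between $a$ and $b$. Let $\Theta$ be the projection of $\R$ onto the closed interval with endpoints $a',b'$. Let $l(y)$ be the affine function with $l(-1)=a'$ and $l(1)=b'$.

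For large $j$, the function $\phi_j=\Theta(\omega_j)-l$ belongs to $H^1_0(\Omega)$. We test the vorticity equation with it. The convection term is orthogonal to $\Theta(\omega_j)$, and by \eqref{mom} also to $l$. Hence $\int_\Omega\nabla\omega_j\cdot\nabla\phi_j=0$, that is,
\[
\int_\Omega|\nabla\Theta(\omega_j)|^2=l'\int_\Omega\partial_y\omega_j .
\]
Consequently,
\[
\int_\Omega|\nabla\phi_j|^2=l'\int_\Omega\partial_y\omega_j-(l')^2|\Omega|\longrightarrow|\Omega|\,l'\Big(\frac{b-a}2-l'\Big).
\]
By Poincar\'e's inequality, $\|\Theta(\omega)-l\|^2$ is at most a constant times the last expression. This expression tends to zero as $a'\to a$ and $b'\to b$. So in both cases $\omega$ is an affine function of $y$. By uniqueness for the Dirichlet problem, $\psi$ is a polynomial in $y$ of degree at most three. The boundary conditions in \eqref{vort} then give $\psi=\Psi$.

{\em Step 3. Conclusion.} Since $\psi_j\to\Psi$ in $C^2(\overline\Omega)$, \eqref{pos} shows that the horizontal velocity is nonnegative for large $j$. By part (a) these solutions are Poiseuille flows, a contradiction. \qed

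\appendix
\section{Some elementary lemmas}

Here $\|\cdot\|$ denotes the norm of $L^2(I)$.

\begin{lemma}\label{A1}
If $j\in\{0,1,2\}$ and $g\in H^{j+1}(I)\cap H^1_0(I)$, then $\|g/\rho\|_{H^j}\le C\|g\|_{H^{j+1}}$.
\end{lemma}

\begin{proof}
We have $2/\rho=(1+y)^{-1}+(1-y)^{-1}$ and
\[
\frac{g(y)}{1+y}=\int_0^1g'\big(-1+\theta(1+y)\big)\,d\theta .
\]
By Minkowski's inequality, the $i$-th derivative of this function has norm at most $\|g^{(i+1)}\|\int_0^1\theta^{i-1/2}d\theta$. The term $g/(1-y)$ is symmetric.
\end{proof}

\begin{lemma}\label{A2}
For $g\in H^1(I)$,
\[
\|g\|^2\le C\|\rho g\|\,\|g\|_{H^1},\qquad\|g\|\le C(\|\rho g\|+\|\rho g'\|),\qquad\|g\|_{L^1}^2\le C\|g\|\,\|\rho g\| .
\]
\end{lemma}

\begin{proof}
Since $(y\rho)'=3\rho-2$, integration by parts gives
\[
2\|g\|^2=3\int_I\rho|g|^2+2\Re\int_Iy\rho g'\bar g .
\]
This proves the first two inequalities. For $s>0$ we have $\int_I(\rho+s)^{-2}\le2/s$, so $\|g\|_{L^1}\le(2/s)^{1/2}(\|\rho g\|+s\|g\|)$. For $g\ne0$, the choice $s=\|\rho g\|/\|g\|$ proves the third.
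\end{proof}

\end{document}
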